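\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\parindent = 0cm
\parskip = .3cm

\title[Codes and Symmetric Chain Orders]{Quotients of the Boolean Lattice by Linear Codes\\ are Symmetric Chain Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Canfield--Mason conjecture asserts that $B_n/G$ is a symmetric chain order for every subgroup $G$ of $S_n$. We prove it for every subgroup of a group generated by disjoint cycles of prime lengths, and for every cyclic subgroup of $S_n$. The first family has $2^{n^2/16+o(n^2)}$ members, as does the family of all subgroups of $S_n$. We also show that the $\sltwo$ action carried by all the quotients $B_n/G$ cannot settle the conjecture by itself. An ordered set with $56$ elements has such an action and has no symmetric chain decomposition. This disproves a conjecture of Harman, Rosas, Troutman and Wu.
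\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Our ordered sets are finite and ranked. We write $\rk(x)$ for the rank of an element and $\rk(P)$ for the largest rank in $P$. A saturated chain $x_1<\dots<x_k$ is \emph{symmetric} if $\rk(x_1)+\rk(x_k)=\rk(P)$. A partition of $P$ into such chains is a \emph{symmetric chain decomposition} (SCD), and an ordered set that has one is a \emph{symmetric chain order} (SCO). If a group $G$ acts on $P$ by automorphisms, the \emph{quotient} $P/G$ is the set of orbits, with $[x]\le[y]$ when $x\le gy$ for some $g\in G$.

Let $B_n$ be the lattice of subsets of $[n]=\{1,\dots,n\}$. Stanley \cite{S84} proved that $B_n/G$ is rank-symmetric, rank-unimodal and strongly Sperner for every $G\le S_n$. Canfield and Mason \cite{CM} conjectured that it is always an SCO. Their conjecture contains Stanley's problem on the lattice $L(m,n)$ of partitions in a box \cite{S80}; see \cite{W} for recent work on that case.

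Griggs, Killian and Savage \cite{GKS} settled the case of a group generated by an $n$-cycle with $n$ prime, and Jordan \cite{J} removed the restriction on $n$ (see also \cite{HS}). Duffus, McKibben-Sanders and Thayer \cite{DMT} extended this to groups generated by powers of disjoint cycles. Dhand \cite{D} showed that $P^n/\Z_n$ is an SCO whenever $P$ is, and Duffus and Thayer \cite{DT} treated further wreath products.

A group generated by powers of disjoint cycles is a direct product of groups with disjoint supports, so its quotient factors. This usually fails for its subgroups. A subgroup can tie the rotations of different cycles together by an arbitrary system of linear congruences, and then the stabilizer of one part of a set depends on the other parts. Here we handle all such systems when the cycles have prime lengths. We use the bracketing of Greene and Kleitman \cite{GK} to determine the length of the chain through each element up to two possibilities. Linear algebra then chooses between the two and supplies the links of the chains. A separate argument handles a single permutation of any cycle type.

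There is also a proposed route to the whole conjecture. Each $B_n/G$ carries an action of $\sltwo$ in which both the raising and the lowering operator follow the covering relation. When only the raising operator is required to do so, the existence of an action is equivalent to Stanley's three properties \cite{P}. Harman, Rosas, Troutman and Wu \cite{HRTW} conjectured that the two-sided condition forces an SCD. They proved special cases and tested the conjecture on millions of ordered sets. We give a counterexample.

We do not settle the Canfield--Mason conjecture itself, even for all abelian groups.

\section{The Main Results}\label{s:main}

Two of our results provide SCDs of quotients, and the third is the counterexample.

\begin{theorem}\label{T:codes}
Let $\sigma_1,\dots,\sigma_t$ be disjoint cycles of prime lengths in $S_n$, and let $G$ be any subgroup of $\langle\sigma_1,\dots,\sigma_t\rangle$. Then $B_n/G$ is a symmetric chain order.
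\end{theorem}

When all the cycles have length $p$, the group $G$ is an arbitrary linear code of length $t$ over $\Z_p$. The binary codes with $t=\lfloor n/2\rfloor$ already give at least $2^{\lfloor t^2/4\rfloor}=2^{n^2/16-O(n)}$ groups. By a theorem of Roney-Dougal and Tracey \cite{RT}, $S_n$ has $2^{n^2/16+o(n^2)}$ subgroups altogether. Only $2^{O(n\log n)}$ of them are generated by powers of disjoint cycles.

Theorem \ref{T:codes} rests on four lemmas. The first is classical.

\begin{lemma}[\cite{BTK}]\label{L:product}
A product of finitely many SCOs is an SCO. In particular, every product of chains is an SCO.
\end{lemma}

Call $Y\subseteq P$ a \emph{centered copy} of $R$ if there is an order-preserving bijection $R\to Y$ that adds $(\rk(P)-\rk(R))/2$ to every rank. Such a map takes symmetric chains to symmetric chains. When a group acts on both $R$ and $Y$, we require the map to commute with the action.

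For $a\ge1$ and a nonempty finite set $X$, the \emph{spindle} $S_a(X)$ consists of the disjoint chains $(x,1)<\dots<(x,a)$, $x\in X$, together with a common minimum and a common maximum. It has rank $a+1$, and $\Sym(X)$ acts on it. The next lemma is the block decomposition of \cite{GKS} and \cite{D}, with the stabilizers recorded.

\begin{lemma}\label{L:cycle}
Let $Z\le S_m$ be generated by an $m$-cycle. Then $B_m$ has a partition, permuted by $Z$, in which each part $Y$ with stabilizer $Z_Y$ is either
\begin{enumerate}
\item a symmetric chain fixed pointwise by $Z_Y$, or
\item a centered copy of a spindle $S_a(X)$, with $Z_Y$ acting regularly on $X$.
\end{enumerate}
If $m$ is prime, only one part of the second kind is needed, and it has $a=m-1$.
\end{lemma}

\begin{proof}
We prove the first statement for $\Z_d$ rotating the coordinates of $R^d$, where $R$ is any product of chains, by induction on $|R^d|$. If $d=1$ or $|R|=1$, use Lemma \ref{L:product}. Otherwise we find an invariant partition into smaller parts. We apply induction to one part in each orbit and translate the result to the other parts.

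Suppose $R$ is not a chain, and fix an SCD of $R$. The products $C_1\times\dots\times C_d$ of its chains partition $R^d$. If such a product has a stabilizer of order $e$, then it is a centered copy of $(R')^e$, with $R'$ a product of chains, and the stabilizer rotates the $e$ coordinates.

Suppose $R$ is a chain of rank $c\ge1$, and write its elements as $1^j0^{c-j}$. For a binary word $w$ of length $cd$, let $A(w)$ be the set of $i\in\Z_{cd}$ with $w_iw_{i+1}=01$. Then $R^d$ is the set of words for which $A(w)$ consists of multiples of $c$. Group the nonconstant words by the set $A=A(w)$. Cutting after each $i\in A$ leaves segments $1^j0^{l-j}$, where each length $l$ is determined by $A$ and each $j\in[l-1]$ is arbitrary. So each class is a product of chains, running from rank $|A|$ to rank $cd-|A|$, and its stabilizer rotates it as in the previous case. Apply induction to the classes with $|A|\ge2$. The $d$ classes with $|A|=1$ are chains permuted regularly. With the two constant words they form a copy of $S_{cd-1}(\Z_d)$.

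For $B_m$ take $c=1$ and $d=m$. If $m$ is prime, every class of nonconstant words has trivial stabilizer, so the classes with $|A|\ge2$ split into parts of the first kind.
\end{proof}

\begin{lemma}\label{L:reduce}
Let $G$ be a subgroup of a group generated by disjoint cycles. Then $B_n/G$ has a partition into centered copies of ordered sets
$$R\times\bigl(S_{a_1}(X_1)\times\dots\times S_{a_r}(X_r)\bigr)/K .$$
Here $R$ is a product of chains, and $K$ is a subgroup of $G$ whose orbits on any one $X_i$ have equal size. If all the cycles have the same prime length $p$, then every $a_i$ is $p-1$.
\end{lemma}

\begin{proof}
Write $B_n$ as the product of the Boolean lattices on the supports of the cycles and on the remaining points. Partition the former by Lemma \ref{L:cycle} and the latter by any SCD. The products $Y$ of parts form a partition of $B_n$ permuted by $G$. Hence $B_n/G$ is the disjoint union of the images of $Y/K$, where $Y$ runs over representatives of the orbits of parts and $K$ is the stabilizer of $Y$ in $G$. The group $K$ fixes the chain factors of $Y$ pointwise. It acts on each $X_i$ through a subgroup of a regular group.
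\end{proof}

The main work is in the following lemma, proved in Section \ref{S:spindles}. The group in it is arbitrary.

\begin{lemma}\label{L:spindles}
For every $a\ge1$ and every $K\le\Sym(X_1)\times\dots\times\Sym(X_r)$, the quotient $(S_a(X_1)\times\dots\times S_a(X_r))/K$ is an SCO.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:codes}]
The abelian group $G$ is the product of its Sylow subgroups, and its Sylow $p$-subgroup moves only points in the cycles of length $p$. So $B_n/G$ is a product of quotients, one for each prime, and a Boolean lattice. Each of these quotients is an SCO by Lemmas \ref{L:product}, \ref{L:reduce} and \ref{L:spindles}. Now apply Lemma \ref{L:product} once more.
\end{proof}

Cycles of composite length lead to spindles of unequal ranks, which Lemma \ref{L:spindles} does not cover. In Section \ref{S:cyclic} we treat these when $K$ is cyclic.

\begin{theorem}\label{T:cyclic}
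For every permutation $g\in S_n$, the quotient $B_n/\langle g\rangle$ is a symmetric chain order.
\end{theorem}

For the last result, let $\R P$ be the inner product space with orthonormal basis $P$. A \emph{strong $\sltwo$ action} on $P$ is a pair of operators $E,F$ on $\R P$ with the following properties. For each $x\in P$, the vector $Ex$ is a combination of upper covers of $x$, the vector $Fx$ is a combination of lower covers of $x$, and
$$(EF-FE)x=(2\,\rk(x)-\rk(P))\,x .$$
Restricting the usual up and down operators of $B_n$ to the span of the normalized orbit sums gives such an action on $B_n/G$, with $F=E^T$. A \emph{fractional SCD} is a nonnegative weighting of the symmetric chains that gives total weight $1$ to the chains through each element.

\begin{theorem}\label{T:sl2}
There is a self-dual ranked ordered set with $56$ elements, including a minimum and a maximum, that has a strong $\sltwo$ action with $F=E^T$ and has no fractional SCD. In particular, it is not an SCO.
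\end{theorem}

The proof is in Section \ref{S:sl2}.

\section{The Proof of Lemma \ref{L:spindles}}\label{S:spindles}

Let $Q_a$ denote the quotient in the lemma. We construct an SCD of $Q_1$ and then expand each of its chains into a union of symmetric chains of $Q_a$.

For $I\subseteq[r]$, let $O(I)$ be the set of orbits of $K$ on $X_I=\prod_{i\in I}X_i$. Thus $O(\emptyset)$ has one element. For $\omega\in O(I)$ and $i\in I$, deleting coordinate $i$ gives an orbit $\omega-i\in O(I-i)$.

Order the letters by $0<*<1$, with ranks $0,1,2$. For $w\in\{0,*,1\}^r$ let $I(w)$ be the set of positions of the stars. The elements of $Q_1$ are the pairs $(w,\omega)$ with $\omega\in O(I(w))$. For $i\in I(w)$, let $w^{i,0}$ and $w^{i,1}$ be the words obtained by changing the star in position $i$ to $0$ and to $1$. Then
\begin{equation}\label{E:covers}
(w^{i,0},\omega-i)<(w,\omega)<(w^{i,1},\omega-i)
\end{equation}
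are covers in $Q_1$.

Call a saturated chain of words $w^0<w^1<\dots<w^{2\ell}$, $\ell\ge0$, \emph{alternating} if its odd-numbered steps change a $0$ to a star and its even-numbered steps change a star to a $1$.

{\bf Claim:} $Q_1$ has an SCD that uses only the covers (\ref{E:covers}) and in which the words of each chain form an alternating chain.

We begin with the linear algebra. Let $V_I$ be the space of $K$-invariant real functions on $X_{[r]}$ that depend only on the coordinates in $I$. The indicator functions $1_\omega$, $\omega\in O(I)$, form a basis of $V_I$. For $M\subseteq I$ put
$$W(I,M)=\sum_{i\in M}V_{I-i},$$
and choose $L(I,M)\subseteq O(I)$ so that the indicators of its members give a basis of $V_I/W(I,M)$. These choices are made independently of one another. The next lemma is in the spirit of the bases of Garsia and Stanton \cite{GS} and of Stanley's matchings in acyclic complexes \cite{S93}.

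\begin{lemma}\label{L:match}
Let $i_1,\dots,i_t$ be any ordering of $M\subseteq I$. There is a bijection
$$O(I)- L(I,M)\ \longrightarrow\ \bigsqcup_{k=1}^t L\bigl(I-i_k,\{i_1,\dots,i_{k-1}\}\bigr)$$
that sends each $\omega$ to one of the orbits $\omega-i_k$.
\end{lemma}

\begin{proof}
Let $A_i$ be the operator that averages a function over coordinate $i$. These projections commute with each other and with $K$. For $J\subseteq[r]$, let $H_J$ be the space of $K$-invariant functions killed by $A_i$ for $i\in J$ and fixed by $A_i$ for $i\notin J$. Simultaneous diagonalization gives the decomposition familiar from \cite{ES}:
$$V_I=\bigoplus_{J\subseteq I}H_J,\qquad W(I,M)=\bigoplus_{J\subseteq I,\ M\not\subseteq J}H_J .$$
Hence $V_{I-i}\cap W(I,M')=W(I-i,M')$ whenever $M'\subseteq I-i$. So inclusion induces an isomorphism
$$V_{I-i}/W(I-i,M')\ \cong\ W(I,M'\cup\{i\})/W(I,M').$$
Apply this with $i=i_k$ and $M'=\{i_1,\dots,i_{k-1}\}$, for $k=1,\dots,t$. It shows that the indicators of the members of the disjoint union in the lemma form a basis of $W(I,M)$. With the indicators of $L(I,M)$ they form a basis of $V_I$.

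Write this basis as the rows of a nonsingular matrix, in terms of the basis $\{1_\omega:\omega\in O(I)\}$. The rows indexed by $L(I,M)$ are unit vectors, so deleting those rows and the corresponding columns leaves a nonsingular matrix. Its entry in row $\rho\in O(I-i_k)$ and column $\omega$ is $1$ if $\omega-i_k=\rho$, and $0$ otherwise. A nonzero term of its determinant is the required bijection.
\end{proof}

\begin{proof}[Proof of the Claim]
For a word $w$ and $0\le j\le r$, let $h(j)$ be the number of $0$'s minus the number of $1$'s among the first $j$ letters. Let $\mu=\min_j h(j)$ and put
$$u(w)=-\mu,\qquad v(w)=h(r)-\mu,\qquad M(w)=\{i\in I(w): h(i)=\mu\}.$$
Thus $u$ and $v$ count the unpaired $1$'s and $0$'s in the Greene--Kleitman bracketing, with stars ignored. The rank of $w$ is $r+u(w)-v(w)$. We need two facts.

\begin{description}
\item[(3.1)] The map $(w,i)\mapsto w^{i,1}$ is a bijection from the pairs with $i\in M(w)$ to the words with $u\ge1$. It increases $u$ by one and preserves $v$, and $M(w^{i,1})=\{j\in M(w):j>i\}$.\\
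\item[(3.2)] The map $(w,i)\mapsto w^{i,0}$ is a bijection from the pairs with $i\in M(w)$ to the words with $v\ge1$. It increases $v$ by one and preserves $u$, and $M(w^{i,0})=\{j\in M(w):j<i\}$.
\end{description}

For {\bf (3.1)}, the change lowers $h(j)$ by one for $j\ge i$. The new minimum is $\mu-1$, and it is first attained at $i$. This gives the stated values and shows that the map is injective. Conversely, in a word with $u\ge1$, the first position at which the minimum is attained holds a $1$. Changing it to a star gives a preimage.

For {\bf (3.2)}, the change raises $h(j)$ by one for $j\ge i$. Since $h(i-1)=\mu$, the minimum is unchanged, and it is last attained at $i-1$. Conversely, in a word with $v\ge1$, the position after the last minimum holds a $0$. Changing it to a star gives the unique preimage.

Call $(w,\omega)$ \emph{even} if $\omega\in L(I(w),M(w))$, and \emph{odd} otherwise. Fix $w$ and apply Lemma \ref{L:match} with $M(w)$ in decreasing order. By {\bf (3.1)}, it matches the odd elements with word $w$ to the even elements with words $w^{i,1}$, $i\in M(w)$, along covers (\ref{E:covers}). Apply it again with $M(w)$ in increasing order. By {\bf (3.2)}, it matches the same odd elements to the even elements with words $w^{i,0}$, $i\in M(w)$.

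Do this for all $w$. Each odd element with parameters $(u,v)$ is now linked to one even element below it, with parameters $(u,v+1)$, and to one above it, with parameters $(u+1,v)$. By the bijections in {\bf (3.1)} and {\bf (3.2)}, an even element has exactly one downward link if $u\ge1$ and none if $u=0$. It has exactly one upward link if $v\ge1$ and none if $v=0$.

The links therefore partition $Q_1$ into saturated chains whose words are alternating. Each chain runs from an even element with parameters $(0,\ell)$ to an even element with parameters $(\ell,0)$. Its end ranks are $r-\ell$ and $r+\ell$, so it is symmetric.
\end{proof}

We turn to general $a$. The \emph{type} of $z\in\{0,\dots,a+1\}^r$ is the word with $0$ where $z_i=0$, with $1$ where $z_i=a+1$, and with stars elsewhere. The next lemma is a discrete relative of the geometric constructions of David, Spink and Tiba \cite{DST}.

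\begin{lemma}\label{L:expand}
Let $\Gamma$ be a symmetric alternating chain in $\{0,*,1\}^r$. The set $\Gamma_a$ of points whose type lies in $\Gamma$ has a partition into symmetric chains of $\{0,\dots,a+1\}^r$.
\end{lemma}

Lemma \ref{L:spindles} follows from this and the Claim. The elements of $Q_a$ are the pairs $(z,\omega)$, where $z$ has type $w$ and $\omega\in O(I(w))$. For each chain $\{(w^k,\omega^k)\}$ given by the Claim, take the set of all $(z,\omega^k)$ with $z$ of type $w^k$. These sets partition $Q_a$, and each is in rank-preserving bijection with a set $\Gamma_a$. If $z'$ is obtained from $z$ by increasing one coordinate by one, and both lie in $\Gamma_a$, then their types are equal or consecutive in $\Gamma$. The attached orbits are then equal or related as in (\ref{E:covers}). In either case we get a cover in $Q_a$. So the chains of Lemma \ref{L:expand} give an SCD of $Q_a$.

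\begin{proof}[Proof of Lemma \ref{L:expand}]
We use a slightly larger class of directed graphs, suited to induction. A \emph{corridor} has vertex set $\{0,\dots,D\}\times[a]^T$ and a set of \emph{bends}. A bend is a pair $(s,j)$ with $j\in[T]$ and $0\le s\le D-a-1$. Its \emph{window} is the interval $[s,s+a+1]$, and distinct bends must have windows that share at most an endpoint. The arcs from a vertex $(t,y)$ are as follows.

\begin{description}
\item[(3.3)] Increase one coordinate $y_j<a$ by one.\\
\item[(3.4)] Increase $t<D$ by one, unless $t=s+a$ for some bend $(s,j)$.\\
\item[(3.5)] For a bend $(s,j)$ and $x\in[a]$, replace $(t,y_j)=(s+x,a)$ by $(s+a+1,x)$.
\end{description}

Give $(t,y)$ the rank $t+\sum_j(y_j-1)$. Every arc increases the rank by one. Call a directed path \emph{symmetric} if its end ranks sum to $D+T(a-1)$.

{\bf Step 1:} $\Gamma_a$ is the image of a corridor.

Let $\Gamma$ be $w^0<\dots<w^{2\ell}$. Put $D=\ell(a+1)$, and number the stars of $w^0$ from $1$ to $T$. For $0\le k<\ell$ let $s=k(a+1)$. The two steps after $w^{2k}$ change a $0$ in some position $\alpha$ to a star and then a star in some position $\beta$ to a $1$. If $\alpha\ne\beta$, transfer the number $j$ of position $\beta$ to position $\alpha$ and make $(s,j)$ a bend. All other stars keep their numbers.

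For $0\le x\le a$, send $(s+x,y)$ to the point $z$ that has $z_\alpha=x$, has $y_j$ at the star of $w^{2k}$ numbered $j$, and has $0$ or $a+1$ elsewhere as $w^{2k}$ prescribes. Send the vertices $(D,y)$ in the same way to the points of type $w^{2\ell}$. This is a bijection onto $\Gamma_a$. Each arc increases one coordinate of $z$ by one; in particular, an arc {\bf (3.5)} increases $z_\beta$ from $a$ to $a+1$.

Since $\Gamma$ is symmetric, the number of $1$'s in $w^0$ equals the number of $0$'s in $w^{2\ell}$. Both words have $T$ stars. So the least and greatest ranks in $\Gamma_a$ sum to $r(a+1)$, and symmetric paths map to symmetric chains.

{\bf Step 2:} Every corridor has a partition into symmetric paths.

Use induction on $T$. A corridor with no bends is a product of chains, and Lemma \ref{L:product} applies. Otherwise let $(s,j)$ be the bend with least $s$, and let $m$ be the number of bends with second entry $j$. Consider the corridor on the pairs $(t,y_j)$ that has only these $m$ bends. We partition it into paths $\pi_1,\dots,\pi_a$, with $\pi_x$ passing through $(s+a+1,x)$.

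From that vertex on, a path increases $t$, except in the window of a bend $(s',j)$. There a path that arrives at $(s',b)$ follows the hook
$$(s',b)\to\dots\to(s'+a+1-b,\,b)\to\dots\to(s'+a+1-b,\,a)\to(s'+a+1,\,a+1-b).$$
These $a$ hooks partition the vertices in the window. So $\pi_x$ ends at $(D,x)$ if $m$ is odd, and at $(D,a+1-x)$ if $m$ is even. It remains to define the paths for $t\le s+a$.

If $m$ is odd, start $\pi_x$ at $(0,a+1-x)$ and use the same rule. Its end ranks are $a-x$ and $D+x-1$.

If $m$ is even, start $\pi_x$ at $(x-1,1)$. Increase $y_j$ to $a+1-x$, then increase $t$ to $s+x$, then increase $y_j$ to $a$, and then take the arc {\bf (3.5)}. The end ranks are $x-1$ and $D+a-x$. To see that these paths partition the region $t\le s+a$, consider the row $y_j=a+1-x$. The path $\pi_x$ covers $x-1\le t\le s+x$. Each $\pi_{x'}$ with $x'<x$ covers only $t=x'-1$, and each $\pi_{x'}$ with $x'>x$ covers only $t=s+x'$.

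In both cases the end ranks of $\pi_x$ sum to $D+a-1$. By the choice of $s$, each $\pi_x$ crosses the window of every bend $(s',j')$ with $j'\ne j$ in $a+1$ consecutive steps that increase $t$.

Now take the vertices of the original corridor with $(t,y_j)\in\pi_x$, and use the position along $\pi_x$ as a new first coordinate. The bends with $j'\ne j$ make this set a corridor with $T-1$ further coordinates, and each of its arcs is an arc of the original corridor. Because $\pi_x$ is symmetric, its symmetric paths are symmetric in the original corridor. Induction completes the proof.
\end{proof}

\section{The Proof of Theorem \ref{T:cyclic}}\label{S:cyclic}

The group $\langle g\rangle$ lies in the group generated by the cycles of $g$. By Lemmas \ref{L:product} and \ref{L:reduce}, it is enough to find an SCD of
$$Q=\bigl(S_{a_1}(X_1)\times\dots\times S_{a_r}(X_r)\bigr)/K,$$
where $K$ is cyclic and its orbits on any one $X_i$ have equal size.

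A \emph{frame} for $(K;X_1,\dots,X_r)$ is a family of pairs $(x,J)$, with $x\in X_{[r]}$ and $J\subseteq[r]$, that has the following property. For every $I\subseteq[r]$, the restrictions $x|_I$, taken over the pairs with $J\subseteq I$, represent each orbit in $O(I)$ exactly once.

A frame yields an SCD. For a pair $(x,J)$, let $C_i$ be the chain $(x_i,1)<\dots<(x_i,a_i)$, extended by the minimum and maximum of the spindle if $i\notin J$. Then $C_1\times\dots\times C_r$ is a centered product of chains. Prescribe a rank in each spindle, and let $I$ be the set of $i$ for which that rank lies in $[a_i]$. The elements of $Q$ with these ranks correspond to $O(I)$. The product has one element with these ranks if $J\subseteq I$ and none otherwise. So the products map bijectively onto the parts of a partition of $Q$, and Lemma \ref{L:product} applies.

{\bf Claim:} $(K;X_1,\dots,X_r)$ has a frame.

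Given frames for $(K;X_1,\dots,X_r)$ and $(K';X'_1,\dots,X'_r)$, the pairs $((x,x'),J\cup J')$ form a frame for $K\times K'$ acting on the sets $X_i\times X'_i$. In our case each $X_i$ is the product of a set with trivial action and one transitive set for each Sylow subgroup of $K$. So two cases suffice.

{\bf Case 1:} $K$ is trivial.

Fix $o\in X_{[r]}$ and take all pairs $(x,\{i:x_i\ne o_i\})$.

{\bf Case 2:} $K$ is a cyclic $p$-group, transitive on each $X_i$.

We may assume that $X_i=\Z_{d_i}$, that a generator of $K$ adds $1$ to every coordinate, and that $d_{i+1}$ divides $d_i$. Consider the integer vectors $\psi$ with $0\le\psi_i<d_i$ and $\sum_i\psi_i/d_i\in\Z$. For each of them take the pair given by
$$x_i=\psi_1+\dots+\psi_i \pmod{d_i},\qquad J=\{i:\psi_i\ne0\}.$$
Only $\psi=0$ has $J=\emptyset$. Let $I=\{i_1<\dots<i_t\}$ be nonempty. Each orbit on $X_I$ has exactly one point with $x_{i_1}=0$. So the orbits correspond bijectively to the lists of differences $x_{i_k}-x_{i_{k-1}}\pmod{d_{i_k}}$, $2\le k\le t$. If $J\subseteq I$, these differences are $\psi_{i_2},\dots,\psi_{i_t}$. Since every $d_{i_k}$ divides $d_{i_1}$, each such list extends to exactly one admissible $\psi$ supported in $I$. This proves the Claim and Theorem \ref{T:cyclic}. \hfill$\square$

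Frames cannot be used to prove Theorem \ref{T:codes}. Let $K\le\Z_2^{15}$ be the Hamming code and $U$ its dual, which has dimension $4$. Then $O(I)$ is the dual space of the subcode of $U$ supported in $I$, and every subspace of $U$ is such a subcode. By M\"obius inversion, a frame would have one pair $(x^c,\mathrm{supp}\,c)$ for each $c\in U$. After a translation, $x^0=0$.

Consider the matrix $A=(x^c\cdot c')$ over $\Z_2$, indexed by the nonzero words of $U$. It has rank at most $4$. The frame property for subspaces of dimension $1$ gives ones on the diagonal, and hence seven further ones in each row. For dimension $2$ it forbids $A_{cc'}=A_{c'c}=1$ when $c\ne c'$. Since $15\cdot7=\binom{15}{2}$, the matrix $A+A^T$ is $1$ exactly off the diagonal. Its rank is then $14>8$, a contradiction.

\section{The Proof of Theorem \ref{T:sl2}}\label{S:sl2}

The ordered set $P$ has rank $31$. From bottom to top, its levels are
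$$P_{16},\dots,P_1,\ P'_1,\dots,P'_{16},$$
where $P'_t$ is a primed copy of $P_t$. Let
$$P_1=\{b_1,b_2,b_3,b_4\},\qquad P_2=\{q_1,q_2,q_3,q_4\},\qquad P_3=\{p_1,p_2,p_3\},$$
let $|P_t|=2$ for $4\le t\le7$, and let $|P_t|=1$ for $8\le t\le16$. This gives $56$ elements. Any two elements in consecutive levels form a cover, apart from the following exceptions and their mirror images in the upper half.

\begin{description}
\item[(5.1)] The elements $q_1$ and $q_4$ cover only $p_1$.\\
\item[(5.2)] The element $b_1$ covers only $q_1$, and $q_4$ is covered only by $b_4$.\\
\item[(5.3)] There are no covers between $\{b_1,b_4\}$ and $\{b'_1,b'_4\}$.
\end{description}

Suppose that $P$ has a fractional SCD, and consider only chains of positive weight. The chains meeting a level have total weight equal to its size. So there are no chains with two elements, and the chains with four elements have total weight $1$.

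Weight $2$ passes through $\{q_1,q_4\}$, and by {\bf (5.1)} at most $1$ of it comes from below. Hence every four-element chain starts at $q_1$ or $q_4$. By {\bf (5.2)}, all the weight through $b_1$ comes from $q_1$, so every chain through $q_1$ continues to $b_1$. Every chain through $q_4$ continues to $b_4$. A four-element chain therefore contains $b_1$ or $b_4$. In the same way it contains $b'_1$ or $b'_4$. This contradicts {\bf (5.3)}.

We now construct the action. Let $f_0,\dots,f_3$ be the standard basis of $\R^4$ and put
$$S=\mathrm{diag}(s_0,s_1,s_2,s_3)=\mathrm{diag}(2,-3,7,-16).$$
Let $U_t$ be the span of the $f_i$ with $|s_i|\ge t$, so that $\dim U_t=|P_t|$, and let $U'_t$ be a copy of $U_t$. Let $D_t$ be the diagonal operator $\sqrt{S^2-t^2}$ on $U_t$.

Define $E$ on the orthogonal sum of all these spaces. From $U_{t+1}$ to $U_t$ it is the restriction of $D_t$. From $U_1$ to $U'_1$ it is $S$. From $U'_t$ to $U'_{t+1}$ it is $D_t$. Put $F=E^T$. On $U_t$, which sits at rank $16-t$, we have
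$$EF-FE=(S^2-t^2)-(S^2-(t-1)^2)=1-2t=2(16-t)-31 .$$
On $U'_t$ the sign is reversed, as required. It remains to choose orthonormal bases in which $E$ has zeros at the positions {\bf (5.1)}--{\bf (5.3)}. We use the same basis in $U'_t$ as in $U_t$, which takes care of the mirror images.

{\bf Claim:} There are nonzero $x,y\in\R^4$ such that
$$x\cdot y=x\cdot Sx=x\cdot Sy=y\cdot Sy=0$$
and $y-(S^2-1)x$ is a nonzero multiple of $f_0$.

For $i=1,2,3$ let $c_i=s_i^2-1$, so that $(c_1,c_2,c_3)=(8,48,255)$. The polynomial
$$\phi(c)=9c^2+1168c+32640$$
has two negative real roots; let $c_0$ be one of them. The values of $\phi$ at $c_0,c_1,c_2,c_3$ are $0$, $42560$, $109440$ and $915705$. Substitution gives
\begin{equation}\label{E:quadratic}
\frac{c_i}{s_i}=\frac{c_i}{2}-\frac{\phi(c_i)}{6384}\qquad(i=0,1,2,3).
\end{equation}
Let $\lambda_i=\prod_{j\ne i}(c_j-c_i)^{-1}$. By Lagrange interpolation, $\sum_i\lambda_i\,\theta(c_i)=0$ for every polynomial $\theta$ of degree at most $2$. Since $c_0<c_1<c_2<c_3$, each $\lambda_i$ has the sign of $s_i$. So we may put
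$$x_i=\sqrt{\lambda_i/s_i},\qquad y_i=c_ix_i .$$
The products $x\cdot Sx$, $x\cdot Sy$ and $y\cdot Sy$ are $\sum\lambda_i$, $\sum\lambda_ic_i$ and $\sum\lambda_ic_i^2$, so they vanish. The product $x\cdot y=\sum\lambda_ic_i/s_i$ vanishes by (\ref{E:quadratic}). Finally, $y-(S^2-1)x=(c_0-3)x_0f_0$. This proves the Claim.

In $U_1=\R^4$, let $b_1$ and $b_4$ be the unit vectors along $x$ and $y$, and complete them to an orthonormal basis. The Claim gives {\bf (5.3)}.

In $U_2=\R^4$, let $q_1$ and $q_4$ be the unit vectors along $D_1x$ and $D_1^{-1}y$. They are orthogonal because $x\cdot y=0$. Complete them to an orthonormal basis. Then $D_1q_4$ is a multiple of $b_4$, and $D_1q_i\cdot b_1$ is a multiple of $q_i\cdot q_1$. This gives {\bf (5.2)}.

By the Claim, $D_1^{-1}y-D_1x$ is a nonzero multiple of $f_0$. So $f_0$ lies in the span of $q_1$ and $q_4$. Hence $q_2$ and $q_3$ lie in $f_0^\perp=U_3$, on which $D_2$ is invertible. Let $p_2,p_3$ be an orthonormal basis for the preimage in $U_3$ of the span of $q_2,q_3$, and complete it by $p_1$. This gives {\bf (5.1)}.

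Any orthonormal bases serve in the remaining levels. This completes the proof of Theorem \ref{T:sl2}. \hfill$\square$

\end{document}
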